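\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tri}[1]{\mathsf{tr}(#1)}
\newcommand{\pmc}[1]{\mathsf{pm}(#1)}
\newcommand{\scc}[1]{\mathsf{sc}(#1)}
\newcommand{\supp}[1]{\mathsf{supp}(#1)}

\begin{document}
\title{Counting Plane Graphs: Triangulations Outnumber Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every set $S$ of $N$ points in general position in the plane has at most $8\cdot 0.988^N\cdot\tri{S}$ crossing-free perfect matchings, where $\tri{S}$ is its number of triangulations. This settles a conjecture of Sharir, Sheffer, and Welzl, who bounded the ratio by $O(1.1067^N)$ and conjectured that it decays exponentially.

The proof builds on the pseudo-simultaneously flippable edges of Hoffmann et al. Instead of finding one large set of such edges, we count all these sets, using Harris's correlation inequality. The resulting bound is a product of local factors, and can therefore be combined with Kasteleyn's formula. The same technique shows that $S$ has $O(1.636^N)\cdot\tri{S}$ crossing-free spanning cycles, improving the earlier ratio $O(1.8181^N)$.
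\end{abstract}

\section{Introduction}

Let $S$ be a set of $N\ge4$ points in the plane in general position, that is, with no three on a line. A \emph{plane graph} on $S$ has vertex set $S$, and its edges are pairwise non-crossing straight segments. A \emph{triangulation} is a maximal plane graph. We write $\tri{S}$, $\pmc{S}$, and $\scc{S}$ for the numbers of plane graphs on $S$ that are triangulations, perfect matchings, and spanning cycles, respectively.

All three numbers are at most exponential in $N$, by a theorem of Ajtai, Chv\'atal, Newborn, and Szemer\'edi \cite{ACNS82}. A long line of work has reduced the bases; for example, $\tri{S}<30^N$ \cite{SS11} and $\pmc{S}=O(10.05^N)$ \cite{SW06}. Such bounds do not tell us how two families compare on the \emph{same} point set. Indeed, some sets have only $\Theta^*(\sqrt{12}^{\,N})$ triangulations \cite{HN97}, while others have $\Omega^*(4.64^N)$ spanning cycles \cite{GNT00}.\footnote{A star on an asymptotic symbol means that polynomial factors are suppressed.} This paper is about comparisons on the same set.

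\paragraph{Supports and flips.}
The \emph{support} $\supp{G}$ of a plane graph $G$ is the number of triangulations of $S$ that contain it. Supports are positive, so every family $\mathcal A$ of plane graphs satisfies
\begin{equation}\label{eq:support}
|\mathcal A|=\sum_{T}\ \sum_{G\in\mathcal A,\ G\subseteq T}\frac1{\supp{G}},
\end{equation}
where $T$ runs over the triangulations of $S$. A bound on the inner sum is thus a bound on $|\mathcal A|/\tri{S}$.

Hoffmann, Schulz, Sharir, Sheffer, T\'oth, and Welzl \cite{HSSSTW} introduced a way to show that supports are large. A \emph{convex decomposition} is a plane graph that contains the boundary of the convex hull, has no isolated vertex, and has only convex bounded faces. A set $F$ of edges of $T$ is \emph{pseudo-simultaneously flippable}, or \emph{ps-flippable}, if $T\setminus F$ is a convex decomposition. Retriangulating its faces shows that $\supp{G}\ge2^{|F\setminus G|}$ for every $G\subseteq T$. Hoffmann et al.\ proved that $T$ always has a ps-flippable set of at least $N/2-2$ edges, and deduced bounds for plane graphs, spanning trees, and forests. Dumitrescu et al.\ \cite{DSST13} used supports to bound the number of spanning cycles.

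\paragraph{Matchings versus triangulations.}
Buchin et al.\ \cite{BKKSS07} combined Kasteleyn's formula with Hadamard's inequality to show that a triangulation contains at most $6^{N/4}$ perfect matchings. Sharir, Sheffer, and Welzl \cite{SSW13} showed that each of these matchings avoids a ps-flippable set of $N/2-3$ edges. This gave
\[
\pmc{S}\le 8\cdot(3/2)^{N/4}\cdot\tri{S}=O(1.1067^N)\cdot\tri{S}.
\]
They conjectured \cite[Section 4]{SSW13} that the base can be brought below $1$, that is, that $\pmc{S}=O(c^N)\cdot\tri{S}$ for an absolute constant $c<1$. They also proved $\scc{S}=O(1.8181^N)\cdot\tri{S}$. We know of no later improvement of either ratio.

The conjecture cannot be reached by sharpening the two ingredients separately. Large pieces of the triangular lattice contain about $1.535^N$ perfect matchings \cite{FMS02}, while $N/2$ parallel chords on points in convex position form a matching whose support is only $2^{N/2-1}<1.415^N$. One has to show that many matchings and small supports do not occur together.

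\paragraph{Our results.}
We prove the conjecture. Throughout, $h$ is the number of vertices of the convex hull of $S$, and $n=N-h$ is the number of interior points.

\begin{theorem}\label{th:pm}
For every set $S$ of $N$ points in general position in the plane,
\[
\pmc{S}\le 8\cdot0.988^{\,n}\cdot0.967^{\,h}\cdot\tri{S}\le 8\cdot0.988^N\cdot\tri{S}.
\]
\end{theorem}

In particular, $\pmc{S}<\tri{S}$ whenever $N\ge173$. Some lower bound on $N$ is needed here, since a triangle with one interior point has three perfect matchings and one triangulation. General position, which is also assumed in \cite{SSW13}, is needed too, since a set with exactly $N-1$ collinear points has only one triangulation.

The proof shows more: every perfect matching can be given exponentially many triangulations that contain it, with no triangulation used twice (Corollary~\ref{co:hall}). It also improves the ratio for spanning cycles; see Table~\ref{ta:results}.

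\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
\hline\hline
Ratio & Example in \cite{SSW13} & Previous bound \cite{SSW13} & New bound\\
\hline
$\pmc{S}/\tri{S}$ & about $0.635^N$ & $O(1.1067^N)$ & $\mathbf{8\cdot0.988^N}$\\
$\scc{S}/\tri{S}$ & $\Omega^*(0.58^N)$ & $O(1.8181^N)$ & $\mathbf{O(1.636^N)}$\\
\hline
\end{tabular}
\caption{\small\sf Perfect matchings and spanning cycles, compared with triangulations of the same point set.}\label{ta:results}
\end{table}

The main new ingredient, developed in Section~\ref{se:support}, is to bound $\supp{G}$ by the \emph{number} of ps-flippable sets that avoid $G$. Being ps-flippable is a conjunction of monotone conditions, one for each vertex. Harris's inequality therefore gives a bound that factors over the vertices. In Section~\ref{se:apps} we turn these factors into edge weights, and estimate the inner sum of \eqref{eq:support} by a determinant and a charging argument.

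Besides ps-flippability, we borrow several ideas. Assigning non-flippable edges to their endpoints goes back to Hurtado, Noy, and Urrutia \cite{HNU99}. From \cite{SSW13} we take valid triples and their construction from an opposite ray, the use of edge weights in Kasteleyn's formula to account for supports, and the separate treatment of vertices of degree $3$. Splitting a cycle into two matchings follows \cite{BKKSS07,SSW13}.

\paragraph{Notation.}
We identify a graph on $S$ with its edge set. A triangulation has $h$ hull edges and $3n+h-3$ interior edges. Given edge weights $w$, we put $w(G)=\prod_{e\in G}w(e)$.

\paragraph{Separable edges and valid triples.}
Let $v$ be an interior vertex of a triangulation $T$. An edge at $v$ is \emph{separable at $v$} if the two angles of $T$ next to it at $v$ sum to more than $\pi$. An interior edge is \emph{flippable} if its two triangles form a convex quadrilateral; equivalently, it is not separable at any interior endpoint.

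Three edges at $v$ form a \emph{valid triple} if they divide the full angle at $v$ into three angles smaller than $\pi$. Note that an edge separable at $v$ belongs to every valid triple at $v$. We call $v$ \emph{valid} in a subgraph of $T$ if that subgraph contains a valid triple at $v$. A subgraph containing all hull edges is a convex decomposition if and only if all interior vertices are valid in it \cite[Lemma 2.3]{SSW13}.

\section{The number of ps-flippable edge sets}\label{se:support}

In this section we fix a triangulation $T$ of $S$, and denote by $\Phi$ the set of its flippable edges. We first relate supports to the number of ps-flippable sets.

\begin{lemma}\label{le:inject}
For every $G\subseteq T$, the number of ps-flippable sets $F\subseteq T\setminus G$ is at most $\supp{G}$.
\end{lemma}
\begin{proof}
Let $F$ be such a set, and let $Q$ be a non-triangular bounded face of $T\setminus F$. The edges of $F$ inside $Q$ triangulate $Q$. This triangulation has an ear, so some corner of $Q$ is incident to none of these edges. Since $Q$ is convex, we can replace them by all the diagonals of $Q$ at that corner. Doing this in every such face gives a triangulation $T_F$ with $T\setminus T_F=F$. Hence $T_F$ contains $G$, and it determines $F$.
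\end{proof}

We will count these sets by deleting edges at random. The next lemma describes what happens at a single vertex.

\begin{lemma}\label{le:local}
Let $e$ be an edge of $T$ at an interior vertex $v$, and let $k$ be the number of edges other than $e$ that are separable at $v$.
\begin{enumerate}[(i)]
\item We have $k\le2$. If $k=2$, then these two edges form a valid triple with $e$.
\item Suppose that we keep $e$ and all edges separable at $v$, and keep each other edge at $v$ independently with probability at least $1/2$. Then $v$ remains valid with probability at least $(2+k)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Measure directions at $v$ counterclockwise from $e$. By general position, the ray opposite to $e$ passes strictly between two consecutive edges $e_1,e_2$. Their directions satisfy $0<\theta_1<\pi<\theta_2<2\pi$ and $\theta_2-\theta_1<\pi$. Thus $\{e,e_1,e_2\}$ is a valid triple. It contains every edge separable at $v$, which proves (i).

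Suppose that $e_1$ is not separable at $v$. Let $e_1'$ be the edge preceding it, in direction $\theta_1'\in[0,\theta_1)$. Then $\theta_2-\theta_1'<\pi$, so $\theta_1'>0$, and $\{e,e_1',e_2\}$ is a valid triple. Symmetrically, if $e_2$ is not separable at $v$, then the edge $e_2'$ following it has its direction in $(\theta_2,2\pi)$, and $\{e,e_1,e_2'\}$ is a valid triple.

Validity is preserved by adding edges, so in (ii) we may assume that all the probabilities in question equal $1/2$. If $k=2$, then $v$ is always valid. If $k=1$, say with $e_2$ separable, it suffices to keep one of $e_1,e_1'$, which happens with probability $3/4$. If $k=0$, it suffices that one of the following disjoint events occurs: $e_1$ and $e_2$ are kept; $e_1'$ and $e_2$ are kept but $e_1$ is not; $e_1$ and $e_2'$ are kept but $e_2$ is not. Their total probability is $1/4+1/8+1/8=1/2$.
\end{proof}

By part (i), at most two edges are separable at an interior vertex of degree at least $4$. At an interior vertex of degree $3$, all three edges are separable.

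\paragraph{Owners.}
Let $X$ be the set of interior vertices of degree $3$. No two of them are adjacent. Indeed, two such vertices would have the same two remaining neighbors, and each would lie inside the triangle formed by these neighbors and the other one.

We give every non-flippable edge one \emph{owner}:
\begin{itemize}
\item Each hull vertex owns the hull edge that follows it counterclockwise.
\item Each vertex of $X$ owns its three edges.
\item Every other non-flippable edge is owned by an interior endpoint at which it is separable, chosen arbitrarily if there are two.
\end{itemize}
For $i=0,1,2$, let $Y_i$ be the set of interior vertices that own exactly $i$ edges. A vertex of $Y_2$ is \emph{loose} if all its other edges are flippable, and \emph{anchored} otherwise.

Table~\ref{ta:types} assigns three numbers $q(v)$, $a(v)$, and $b(v)$ to every vertex. For an interior vertex, $q(v)$ is $3$ minus the number of edges that it owns. Since $T$ has $3n+h-3$ interior edges, we get
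\begin{equation}\label{eq:flips}
|\Phi|=\sum_{v\in S}q(v)-3.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c}
\hline\hline
Type of $v$ & Edges owned & $q(v)$ & $a(v)$ & $b(v)$\\
\hline
hull vertex & $1$ & $1$ & $1/2$ & $1$\\
$X$ & $3$ & $0$ & $1$ & $1$\\
$Y_0$ & $0$ & $3$ & $1/4$ & $1$\\
$Y_1$ & $1$ & $2$ & $1/3$ & $3/2$\\
$Y_2$, anchored & $2$ & $1$ & $1/2$ & $1$\\
$Y_2$, loose, of degree $d\ge4$ & $2$ & $1$ & $1/2$ & $1/(1-2^{2-d})$\\
\hline
\end{tabular}
\caption{\small\sf The types of vertices in a triangulation.}\label{ta:types}
\end{table}

\begin{lemma}[support lemma]\label{le:support}
Let $G\subseteq T$ have no isolated vertex, and let $B(G)$ be the set of vertices that own all their incident edges in $G$. Then
\[
\frac1{\supp{G}}\le 8\cdot2^{|G\cap\Phi|}\prod_{v\in S}a(v)\prod_{v\in B(G)}b(v).
\]
\end{lemma}
\begin{proof}
Delete each edge of $\Phi\setminus G$ independently with probability $1/2$, and keep all other edges of $T$. For an interior vertex $v$, let $p(v)$ be the probability that $v$ remains valid. For a hull vertex, put $p(v)=1$.

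Harris's inequality \cite{Harris60} (see also \cite{Kleitman66}) states that, for a random set whose elements are chosen independently, the probability of an intersection of increasing events is at least the product of their probabilities. The validity of a vertex is increasing in the set of kept edges. Hence the deleted set is ps-flippable with probability at least $\prod_v p(v)$. Lemma~\ref{le:inject} now gives $\supp{G}\ge2^{|\Phi\setminus G|}\prod_vp(v)$, and by \eqref{eq:flips},
\[
\frac1{\supp{G}}\le8\cdot2^{|G\cap\Phi|}\prod_{v\in S}\frac{2^{-q(v)}}{p(v)}.
\]
It remains to show that $2^{-q(v)}/p(v)$ is at most $a(v)b(v)$ for $v\in B(G)$, and at most $a(v)$ otherwise. Separable edges are never deleted, so Lemma~\ref{le:local}(ii) applies with any edge $e$ of $G$ at an interior vertex $v$.

\emph{Hull vertices, $X$, and anchored vertices.} Here $p(v)=1$ and $a(v)=2^{-q(v)}$. For an anchored vertex, the reason is that it has a third non-flippable edge, which forms a valid triple with the two owned edges by Lemma~\ref{le:local}(i).

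\emph{Vertices of $Y_0$.} We have $p(v)\ge1/2$, so the factor is at most $1/4$.

\emph{Vertices of $Y_1$.} Again $p(v)\ge1/2$, so the factor is at most $1/2=a(v)b(v)$. If $v\notin B(G)$, choose $e\in G$ at $v$ that is not owned by $v$. Then $k\ge1$, so $p(v)\ge3/4$ and the factor is at most $1/3$.

\emph{Loose vertices.} By Lemma~\ref{le:local}(i), $v$ remains valid as soon as one of its $d-2$ flippable edges is kept. If $v\notin B(G)$, one of these edges is in $G$, and $p(v)=1$. Otherwise $p(v)=1-2^{2-d}=1/b(v)$.
\end{proof}

\section{Applications to graph counting}\label{se:apps}

For a planar graph $K$ with positive edge weights $w$, let $Z(K,w)$ be the sum of $w(M)$ over the perfect matchings $M$ of $K$. Put $r(v)=\sum_{e\ni v}w(e)^2$. By Kasteleyn's theorem \cite{Kast67} (see \cite[Section 8.3]{LP86} for the weighted form), signs can be chosen in the weighted adjacency matrix of $K$ so that it becomes skew-symmetric with determinant $Z(K,w)^2$. The column of $v$ has length $\sqrt{r(v)}$. As in \cite{BKKSS07,SSW13}, Hadamard's inequality then gives
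\begin{equation}\label{eq:had}
Z(K,w)^4\le\prod_{v\in V(K)}r(v).
\end{equation}

\subsection{The ratio between the number of perfect matchings and the number of triangulations}

Theorem~\ref{th:pm} follows at once from \eqref{eq:support} and the next bound, which holds for each triangulation separately.

\begin{theorem}\label{th:pointwise}
For every triangulation $T$ of $S$,
\[
W(T):=\sum_{M\subseteq T}\frac1{\supp{M}}\le8\cdot0.988^{\,n}\cdot0.967^{\,h},
\]
where $M$ runs over the perfect matchings contained in $T$.
\end{theorem}
\begin{proof}
Put $R=25.7$ and $\mu=R/3$, and weight the edges of $T$ by
\[
w(e)=\begin{cases}
2&\text{if $e$ is flippable},\\
\sqrt\mu&\text{if $e$ is owned by a vertex of $X$},\\
b(v)&\text{if $e$ is owned by a vertex $v\notin X$}.
\end{cases}
\]
A vertex belongs to $B(M)$ exactly when it owns its edge in $M$. Moreover, since $X$ is independent, every perfect matching has exactly $|X|$ edges owned by vertices of $X$. The support lemma therefore reads
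\[
\frac1{\supp{M}}\le8\,\mu^{-|X|/2}\,w(M)\prod_{v\in S}a(v).
\]
Summing over $M$ and applying \eqref{eq:had}, we obtain
\begin{equation}\label{eq:log}
4\ln\frac{W(T)}8\le-2|X|\ln\mu+\sum_{v\in S}\bigl(4\ln a(v)+\ln r(v)\bigr).
\end{equation}
(If $W(T)=0$, there is nothing to prove.)

The numbers $r(v)$ may be large, but we control their sum. Let $\sigma(v)$ be $4q(v)$ plus the sum of the squared weights of the edges owned by $v$. By \eqref{eq:flips},
\[
\sum_{v}r(v)=2\sum_{e\in T}w(e)^2=2\sum_v\sigma(v)-24.
\]
The function $g(z)=z-1-\ln z$ is nonnegative, and it decreases on $(0,1)$. We have the identity
\[
\ln r(v)=\ln R-1+\frac{r(v)}R-g\!\left(\frac{r(v)}R\right).
\]
Hence the right-hand side of \eqref{eq:log} is at most $\sum_v\gamma(v)$, where the \emph{charge} of $v$ is
\[
\gamma(v)=4\ln a(v)+\ln R-1+\frac{2\sigma(v)}R-g\!\left(\frac{r(v)}R\right)-
\begin{cases}2\ln\mu&\text{if }v\in X,\\0&\text{otherwise.}\end{cases}
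\]

For vertices that are not loose, we simply use $g\ge0$:
\begin{center}
\begin{tabular}{l|c|l}
\hline\hline
Type of $v$ & $\sigma(v)$ & Upper bound on $\gamma(v)$\\
\hline
hull vertex & $5$ & $\ln(R/16)-1+10/R<-0.136$\\
$X$ & $R$ & $1+\ln(9/R)<-0.0492$\\
$Y_0$ & $12$ & $\ln(R/256)-1+24/R<-2.3$\\
$Y_1$ & $41/4$ & $\ln(R/81)-1+41/(2R)<-1.3$\\
anchored & $6$ & $\ln(R/16)-1+12/R<-0.0591$\\
\hline
\end{tabular}
\end{center}

Now let $v$ be a loose vertex of degree $d$, and write $b=b(v)$. Then $\sigma(v)=4+2b^2$. Comparing with the last row of the table gives
\[
\gamma(v)<-0.0591+\frac{4(b^2-1)}R-g\!\left(\frac{r(v)}R\right).
\]
If $d\ge7$, then $b\le32/31$, so $4(b^2-1)/R<0.0103$ and $\gamma(v)<-0.0488$. For smaller degrees, we use the fact that all edge weights at a loose vertex are known, namely $r(v)=4(d-2)+2b^2$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
$d$ & $b$ & $4(b^2-1)/R$ & $r(v)/R$ & $g(r(v)/R)$\\
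\hline
$4$ & $4/3$ & $<0.122$ & $<0.45$ & $>0.24$\\
$5$ & $8/7$ & $<0.048$ & $<0.57$ & $>0.13$\\
$6$ & $16/15$ & $<0.022$ & $<0.72$ & $>0.04$\\
\hline
\end{tabular}
\end{center}
In all three cases $\gamma(v)<-0.0591$.

Thus every interior vertex has charge less than $-0.0488<4\ln0.988$, and every hull vertex has charge less than $-0.136<4\ln0.967$. Substituting in \eqref{eq:log} completes the proof.
\end{proof}

Since the bound holds for every triangulation, it gives more than a comparison of cardinalities.

\begin{corollary}\label{co:hall}
Let $m=\lfloor0.988^{-N}/8\rfloor$. One can assign to every plane perfect matching of $S$ a set of $m$ triangulations that contain it, so that these sets are pairwise disjoint.
\end{corollary}
\begin{proof}
Let $\mathcal A$ be any family of plane perfect matchings, and let $\Gamma$ be the set of triangulations that contain a member of $\mathcal A$. By \eqref{eq:support} and Theorem~\ref{th:pointwise}, $|\mathcal A|\le8\cdot0.988^N|\Gamma|$, so $|\Gamma|\ge m|\mathcal A|$. Now apply Hall's marriage theorem to $m$ copies of each matching.
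\end{proof}

\subsection{The number of spanning cycles}

For cycles we use a simpler form of \eqref{eq:had}. Let $R\ge3$, and let $K$ have at most $N$ vertices. Since $r(v)\le R\exp(r(v)/R-1)$ and $\ln R>1$, we have
\begin{equation}\label{eq:tangent}
Z(K,w)\le\exp\left(\frac{N(\ln R-1)}4+\frac1{2R}\sum_{e\in K}w(e)^2\right).
\end{equation}

\begin{theorem}\label{th:sc}
For every set $S$ of $N$ points in general position in the plane,
\[
\scc{S}=O(1.636^N)\cdot\tri{S}.
\]
\end{theorem}
\begin{proof}
Fix a triangulation $T$. Call an edge \emph{heavy} if it is flippable or owned by a vertex of $X$, and \emph{light} otherwise. Let $H$ and $L$ be the numbers of heavy and light edges. Put $u(e)=2$ for heavy edges and $u(e)=1$ for light ones.

A spanning cycle $C\subseteq T$ has exactly $2|X|$ edges owned by vertices of $X$. A vertex of $B(C)$ owns at least two edges, so it has $b(v)=1$ unless it is loose, in which case $b(v)\le4/3$. Let $z(C)$ be the number of loose vertices whose two owned edges both lie in $C$. The support lemma gives
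\begin{equation}\label{eq:cycle}
\frac1{\supp{C}}\le8\cdot4^{-|X|}\,u(C)\,(4/3)^{z(C)}\prod_{v\in S}a(v).
\end{equation}

Fix a vertex $v_0$ of degree at most $5$ in $T$. There are at most ten choices for the two neighbors $s,t$ of $v_0$ in $C$, and we consider one choice at a time. The rest of $C$ is a path from $s$ to $t$. Let $M_1$ consist of its odd-numbered edges and $M_2$ of its even-numbered edges. The vertex sets covered by these two matchings depend only on $v_0$, $s$, $t$, and the parity of $N$. So each $M_i$ is a perfect matching of a fixed induced subgraph of $T$.

Given $M_1$, define weights $u'$ on $T\setminus M_1$. Put $u'(e)=4/3$ if $e$ is owned by a loose vertex whose other owned edge is in $M_1$, and $u'(e)=u(e)$ otherwise. Each vertex counted by $z(C)$, apart from $v_0,s,t$, has one owned edge in $M_1$ and the other in $M_2$. Hence
\[
u(C)\,(4/3)^{z(C)}\le4\cdot(4/3)^3\,u(M_1)\,u'(M_2).
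\]

Let $j$ be the number of heavy edges in $M_1$. Removing a light edge of $M_1$ lowers the sum of the squared weights by $1$, and it raises the squared weight of at most one other edge, by $7/9$. Therefore
\[
\sum_{e\in T\setminus M_1}u'(e)^2\le4H+L-4j.
\]
By \eqref{eq:tangent},
\[
\sum_{M_2}u'(M_2)\le\exp\left(\frac{N(\ln R-1)}4+\frac{4H+L}{2R}\right)\cdot\exp\left(-\frac{2j}R\right).
\]
We absorb the last factor into $u(M_1)$, by giving each heavy edge the weight $2\exp(-2/R)$. Applying \eqref{eq:tangent} once more, now to the sum over $M_1$, and adding up the choices of $s,t$, we get
\[
\sum_{C\subseteq T}u(C)\,(4/3)^{z(C)}=O\bigl(\exp(\alpha N+\beta H+\lambda L)\bigr),
\]
where, for $R=9.5$,
\[
\alpha=\frac{\ln R-1}2<0.62565,\quad
\beta=\frac{2+2\exp(-4/R)}R<0.34871,\quad
\lambda=\frac1R<0.10527.
\]

It remains to distribute this bound over the vertices. By \eqref{eq:flips}, we have $H<3|X|+\sum_vq(v)$, and $L$ is the number of edges owned by vertices outside $X$. Taking into account the other factors in \eqref{eq:cycle}, each vertex contributes the following to the exponent:
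\begin{center}
\begin{tabular}{l|l}
\hline\hline
Type of $v$ & Contribution\\
\hline
hull vertex & $\alpha+\beta+\lambda-\ln2<0.39$\\
$X$ or $Y_0$ & $\alpha+3\beta-\ln4<0.29$\\
$Y_1$ & $\alpha+2\beta+\lambda-\ln3<0.34$\\
$Y_2$ & $\alpha+\beta+2\lambda-\ln2<0.4918$\\
\hline
\end{tabular}
\end{center}
Since $0.4918<\ln1.636$, we obtain $\sum_{C\subseteq T}1/\supp{C}=O(1.636^N)$, with an absolute constant of proportionality. The theorem follows from \eqref{eq:support}.
\end{proof}

\section{Conclusion}

By counting ps-flippable sets, we have shown that a point set in general position has exponentially fewer plane perfect matchings than triangulations. The best base in Theorem~\ref{th:pm} lies between roughly $0.635$ and $0.988$, and we do not expect the upper value to be tight. Lemma~\ref{le:inject} credits a matching with only one triangulation for each ps-flippable set, and it ignores edges that become flippable after a first round of flips. It would be interesting to include such triangulations while keeping the product form of the support lemma.

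Sharir, Sheffer, and Welzl \cite{SSW13} made a second conjecture, that $\scc{S}<\tri{S}$ for all sufficiently large $S$. Theorem~\ref{th:sc} narrows the gap, but its base is well above $1$, and that conjecture remains open.

\end{document}
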